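\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ps}[1]{#1[\![t]\!]}
\newcommand{\ls}[1]{#1(\!(t)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}

\title[The relative Hilbert--Mumford criterion]
{The relative Hilbert--Mumford criterion via Smith normal form}
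\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hilbert--Mumford criterion of Gulbrandsen, Halle
and Hulek, for a linearly reductive group acting on a scheme that is projective
over a noetherian affine base. The proof assumes no case of the classical
criterion, and it replaces the Cartan--Iwahori decomposition of the group by
the Smith normal form of a matrix. It also shows that one parameter subgroups
over the field of the given geometric point always suffice, whether or not the
base is of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Stability in geometric invariant theory is defined by invariant sections, which
can seldom be written down. The Hilbert--Mumford criterion
\cite[Theorem 2.1]{GIT} makes it computable on projective varieties, by
reducing it to the signs of certain weights $\mu(\lambda,p)$ attached to one
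parameter subgroups ($1$-PSs) $\lambda$.

Gulbrandsen, Halle and Hulek \cite{GHH} extended the criterion to projective
families over an affine base on which the group also acts. Here
$\lambda(t)\cdot p$ may have no limit as $t\to0$, and one then puts
$\mu(\lambda,p)=\infty$. We prove their theorem in the following form.

\begin{maintheorem}
Let $k$ be any field, $A$ a noetherian $k$-algebra and
$f\colon X\to S=\Spec A$ a projective morphism, equivariant for actions of an
affine, linearly reductive $k$-group $G$. Fix an ample $G$-linearized
invertible sheaf $\LL$ on $X$, a geometric point $p\in X(\Omega)$ and a field
$K\supset\Omega$. Then:
\begin{enumerate}
\item $p$ is stable $\iff$ $\mu^{\LL}(\lambda,p)>0$ for all nontrivial $1$-PSs
$\lambda$ of $G_K$.
\item $p$ is semi-stable $\iff$ $\mu^{\LL}(\lambda,p)\ge0$ for all $1$-PSs
$\lambda$ of $G_K$.
\end{enumerate}
\end{maintheorem}

This is slightly stronger than \cite[Theorem 3.3]{GHH}, where all extensions
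$K$ have to be tested unless $S$ is of finite type. Here $K=\Omega$ is always
enough.

The difficulty in the criterion is to turn a formal curve $g\in G(\ls k)$ into
a $1$-PS. The proof in \cite{GHH}, like Mumford's, quotes the Cartan--Iwahori
decomposition of $G(\ls k)$ for this. We regard $g$ as a matrix instead. Its
Smith normal form gives a $1$-PS $\tau$ with the required weights, but $\tau$
lies in a product $H$ of general linear groups containing $G$. Now $G$ is the
stabilizer of a vector $w$ with closed $H$-orbit. As $g$ fixes $w$, the
estimate that controls the weights also shows that $\tau(t)\cdot w$ has a
limit. Gaussian elimination then conjugates $\tau$ into $G$ by a block
triangular matrix, and this does not change $\mu$. No structure theory of
reductive groups is involved.

The noetherian base is removed at the start. Hilbert's finiteness argument
shows that $A$ is finitely generated over $A^G$, so every orbit closure can be
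studied in one product of an affine and a projective space. This makes the
graded $A$-modules of \cite[\S5]{GHH} unnecessary. We also do without the
quotient of $X$, on which the treatment of stable points in \cite{GHH} rests.

In finite type, one can shorten the proof by quoting a form of the criterion
itself, such as Kempf's theorem \cite[Theorem 1.4]{Kem}, whose proof again uses
the Cartan--Iwahori decomposition. The shortest proof of that decomposition
known to us is by Alper, Halpern-Leistner and Heinloth \cite{AHH}, and it is
the closest relative of our argument: it too reduces to $\GL_n$ and uses that
$\GL_n/G$ is affine. It extends an equivariant torsor across a point of a
regular surface, and trivializes the result by deformation theory and a passage
to the limit. We avoid these steps by proving only the inequality that the
criterion needs (Theorem \ref{thm:arc}). For a recent and broader treatment of
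relative GIT, in finite type over an algebraically closed field, see
\cite{HHJ}.

Several ingredients are borrowed, although we prove them below. The use of
Smith normal form for linear groups goes back to Hilbert; see also
\cite[Chapter 7]{Muk}. The weight estimate and the geometric criteria are
adapted from \cite[\S2.1]{GIT}. The conjugation step is a result of Kraft and
Kuttler, used in \cite[Prop.~2.1.2]{GLSS} to recognize $1$-PSs of $G$ among
those of $\SL_n$, and our proof of it is that of Bate, Martin, R\"ohrle and
Tange \cite[Theorem 3.3]{BMRT}. The finite generation of $A$ over $A^G$, with
its proof, is a special case of a theorem of Alper, Hall and Rydh
\cite[Theorem A.1]{AHR}. For $S$ of finite type, the embedding into a product
of an affine and a projective space was suggested by Schmitt
\cite[\S1]{GHH}. What we add is the observation that the Kraft--Kuttler result
can take the place of the decomposition for $G$, and that Schmitt's reduction
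can be made over any noetherian base.

Section \ref{sec:invariants} contains the definition of stability and two
lemmas on invariants. In Section \ref{sec:statement} we state the theorem and
pass to a linear action. Section \ref{sec:geometric} produces a formal curve in
$G$ from a point that is not (semi-)stable, and Section \ref{sec:proof}
converts it into a $1$-PS. Two examples in Section \ref{sec:examples} show
where the hypotheses are needed.

\subsection{Notation and preliminaries}

The group $G$ is an affine group scheme of finite type over $k$. It need not be
connected or smooth. Representations are finite dimensional and are viewed as
affine spaces, and $P(V)$ is the space of lines in $V$. The orbit $G\cdot p$ of
an $\Omega$-valued point, its closure $\cl(G\cdot p)$ and its stabilizer $G_p$
are formed after base change to $\Omega$.

We use freely that $G$ has a faithful representation, that $A$ and
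$H^0(X,\LL)$ are unions of representations, and that invariants and linear
reductivity are compatible with field extensions. If $G$ acts on $\Spec B$,
applying the Reynolds operator $B\to B^G$ gives:
\begin{itemize}
\item[(R1)] $IB\cap B^G=I$ for each ideal $I\subset B^G$. Hence each maximal
ideal of $B^G$ lies under a maximal ideal of $B$, and $B^G$ is noetherian if
$B$ is.
\item[(R2)] If $I,J\subset B$ are $G$-stable ideals with $1\in I+J$, then
$1\in I^G+J^G$.
\end{itemize}

For a vector valued Laurent series $x=\sum x_it^i\in V\otimes\ls k$, let
$\ord x$ be the least $i$ with $x_i\ne0$, and let $\ord0=\infty$. Matrices that
are invertible over $\ps k$ preserve $\ord$. A $1$-PS $\lambda$ defines a
$\ls k$-valued point $\lambda(t)$, and for $0\ne v\in V(k)$ the number
$\ord(\lambda(t)v)$ is the lowest $\lambda$-weight occurring in $v$.

\section{Stability and invariants}\label{sec:invariants}

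We use the same notion of stability as \cite{GHH}.

\begin{definition}\label{def:stable}
A geometric point $p$ of $X$ is \emph{semi-stable} if it lies in an affine open
set $X_\sigma=\{\sigma\ne0\}$, where $\sigma\in H^0(X,\LL^n)^G$ and $n>0$. It
is \emph{stable} if $\sigma$ can be chosen so that each geometric point of
$X_\sigma$ has finite stabilizer and an orbit that is closed in $X_\sigma$.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $G$ act on $\Spec A$ and $\Spec C$, where $A$ is a noetherian $k$-algebra
and $C$ a finitely generated one. Then $(A\otimes C)^G$ is a finitely generated
$A^G$-algebra. In particular, so is $A$.
\end{lemma}

\begin{proof}
Write $C$ as an equivariant quotient of $\Sym E$, for a representation $E$. The
graded ring $(A\otimes\Sym E)^G$ is noetherian by (R1), so it is finitely
generated over its degree zero part $A^G$. It surjects onto $(A\otimes C)^G$ by
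linear reductivity.

For the last claim take $C=k[G]$, with $G$ acting by left translation. The
automorphism $(s,g)\mapsto(g^{-1}s,g)$ of $\Spec A\times G$ turns the diagonal
action into the action on the second factor alone. Thus
$(A\otimes k[G])^G\cong A$ as $A^G$-algebras.
\end{proof}

The second lemma is the standard fact that $H/G$ is affine.

\begin{lemma}\label{lem:vector}
Let $k$ be algebraically closed and let $G$ be a closed subgroup of a smooth
affine group $H$. There is a representation of $H$ containing a $G$-fixed
vector $w$, such that $H\cdot w$ is closed and the stabilizer of $w$ in $H(k)$
is $G(k)$.
\end{lemma}

\begin{proof}
Let $G$ act on $H$ by right translation. By Lemma \ref{lem:finite} with $A=k$,
the scheme $Q=\Spec k[H]^G$ is of finite type. So it has a closed embedding
into a representation of $H$, equivariant for left translation. Let $w\in Q$ be
the image of $1\in H$. The map $H\to Q$ is then $h\mapsto hw$. It is
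$G$-invariant, so $G$ fixes $w$. It is onto on $k$-points by (R1), so
$H\cdot w=Q$. If $h\in H(k)\setminus G(k)$, then (R2), applied to the ideals of
the disjoint cosets $G$ and $hG$, shows that $hw\ne w$.
\end{proof}

\section{The numerical criterion --- statement}\label{sec:statement}

Sections of powers of $\LL$ are functions on the line bundle
$L=\Spec\Sym\LL$, and the linearization is an action of $G$ on $L$. Our sign
convention is that of \cite{GHH}.

\begin{definition}
Let $p\in X(\Omega)$ and let $\lambda$ be a $1$-PS of $G_K$, where
$K\supset\Omega$. Suppose that $t\mapsto\lambda(t)\cdot p$ extends to a
morphism $\Aff^1_K\to X_K$, with value $p_0$ at $0$. Then $\lambda(t)$ acts on
the fibre of $L$ over $p_0$ by a scalar $t^r$, and we put
$\mu^{\LL}(\lambda,p)=-r$. If there is no such extension, we put
$\mu^{\LL}(\lambda,p)=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
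Let $k$ be any field, $A$ a noetherian $k$-algebra and
$f\colon X\to S=\Spec A$ a projective morphism, equivariant for actions of an
affine, linearly reductive $k$-group $G$. Fix an ample $G$-linearized
invertible sheaf $\LL$ on $X$, a geometric point $p\in X(\Omega)$ and a field
$K\supset\Omega$. Then:
\begin{enumerate}
\item $p$ is stable $\iff$ $\mu^{\LL}(\lambda,p)>0$ for all nontrivial $1$-PSs
$\lambda$ of $G_K$.
\item $p$ is semi-stable $\iff$ $\mu^{\LL}(\lambda,p)\ge0$ for all $1$-PSs
$\lambda$ of $G_K$.
\end{enumerate}
\end{theorem}

Passing to a positive power of $\LL$ changes neither (semi-)stability nor the
sign of $\mu$, so from now on $\LL$ is very ample over $S$.

The model case is $M=V_0\times P(V_1)$ with the sheaf $\OO(1)$, where $V_0$ and
$V_1$ are representations of $G$. Here $L$ is the tautological line bundle. For
$p=(v_0,[v_1])$ we therefore have
\begin{equation}\label{eq:mu}
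\mu^{\OO(1)}(\lambda,p)=
\begin{cases}
-\ord(\lambda(t)v_1)&\text{if }\ord(\lambda(t)v_0)\ge0,\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:linear}
There is an equivariant morphism $j\colon X\to M$, with $M$ as above, such that
$\mu^{\LL}(\lambda,p)=\mu^{\OO(1)}(\lambda,j(p))$ for all $\lambda$ and $p$,
and such that $p$ is (semi-)stable whenever $j(p)$ is.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite}, some representation $V_0^\vee\subset A$ generates
$A$ over $A^G$. Choose a representation $V_1^\vee\subset H^0(X,\LL)$ large
enough to embed $X$ in $S\times P(V_1)$. This embedding is closed, as $f$ is
proper. We obtain an equivariant closed embedding
\[
X\subset\Spec A^G\times M,
\]
where $G$ acts trivially on the first factor. The second projection $j$ is
affine, and $j^*\OO(1)=\LL$ as linearized sheaves.

Let $q\in X(K)$, for any field $K\supset k$. The fibre of
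$X_K\to(\Spec A^G)_K$ through $q$ is closed and invariant in $X_K$, and $j$
identifies it with a closed subscheme of $M_K$. So $q$ and $j(q)$ have the same
stabilizer, and $j$ identifies their orbits, their orbit closures and their
limits under $1$-PSs. Hence $\mu$ is preserved, and if $\sigma$ is as in
Definition \ref{def:stable} for $j(p)$, then so is $j^*\sigma$ for $p$.
\end{proof}

\begin{remark}
We have made this reduction over $k$, before extending scalars, because
$A\otimes_k\Omega$ need not be noetherian.
\end{remark}

\section{Geometric criteria}\label{sec:geometric}

We first recall how a boundary point of an orbit is reached along a curve.

\begin{lemma}\label{lem:curve}
Let $k$ be algebraically closed and let $v$ be a vector in a representation $V$
of $G$.
\begin{enumerate}
\item For each closed point $z\in\cl(G\cdot v)$ there is $g\in G(\ls k)$ with
$\ord(gv-z)>0$.
\item If $G\cdot v$ is not closed or $G_v$ is not finite, there is
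$g\in G(\ls k)\setminus G(\ps k)$ with $\ord(gv)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ is in the orbit, take $g$ constant. Otherwise, as the orbit is open
and dense in its closure, there is an integral curve $C\subset\cl(G\cdot v)$
through $z$ that meets the orbit. Choose an integral curve $C'\subset G$
dominating $C$. The normalization of $C$ in $k(C')$ has a point above $z$.
Completing there embeds $k(C')$ in $\ls k$, and the generic point of $C'$
becomes the required $g$.

(2) If the orbit is not closed, apply (1) to a point $z$ outside it. Then
$g\notin G(\ps k)$, since otherwise $z=g(0)v$. If $G_v$ is not finite, it
contains a closed integral curve. This curve is affine, and completing at one
of its points at infinity gives $g\notin G(\ps k)$ with $gv=v$.
\end{proof}

In the next statement $k$ is again arbitrary.

\begin{proposition}\label{prop:geometric}
Let $p=(v_0,[v_1])\in M(\Omega)$ be a geometric point.
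\begin{enumerate}
\item If $p$ is not stable, there is $g\in G(\ls\Omega)\setminus G(\ps\Omega)$
with $\ord(gv_0)\ge0$ and $\ord(gv_1)\ge0$.
\item If $p$ is not semi-stable, there is $g\in G(\ls\Omega)$ with
$\ord(gv_0)\ge0$ and $\ord(gv_1)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V=V_0\times V_1$ and $v=(v_0,v_1)$. Let $Z\subset V$ be a closed invariant
subset that contains $V_0\times0$ and is preserved by scaling in $V_1$. We
claim that if $\cl(G\cdot v)$ misses $Z_\Omega$, then some $F\in k[V]^G$,
homogeneous of degree $n>0$ in $V_1$, vanishes on $Z$ but not at $v$.

Let $I\subset k[V]$ and $J\subset\Omega[V]$ be the ideals of the schematic
images of $G\times Z_{\mathrm{red}}\to V$ and of the orbit map
$G_\Omega\to V_\Omega$. They are $G$-stable, with zero sets $Z$ and
$\cl(G\cdot v)$. By (R2), some element of $I^G\otimes\Omega$ is nonzero at $v$,
and hence so is some element of $I^G$. Let $F$ be a component of the latter,
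homogeneous in $V_1$, with $F(v)\ne0$. It is invariant, and it vanishes on $Z$
because $Z$ is preserved by scaling. Its degree is positive because
$F(v_0,0)=0$. This proves the claim. Note that $F$ is an invariant section of
$\OO(n)$ and that $M_F$ is an affine neighbourhood of $p$.

For (2), take $Z=V_0\times0$. By the claim, $\cl(G\cdot v)$ meets $Z_\Omega$,
and Lemma \ref{lem:curve}(1) gives $g$.

For (1), let $Z$ be the union of $V_0\times0$ and the locus of points of $V$
with positive dimensional stabilizer. It is closed by semicontinuity of fibre
dimension. Suppose that $F$ as in the claim exists, and let $q=(u_0,[u_1])$ be
a geometric point of $M_F$. Then $u=(u_0,u_1)$ is not in $Z$, so $G_u$ is
finite. The group $G_q$ scales $u_1$ by a character with kernel $G_u$, and the
$n$-th power of this character is trivial since $F(u)\ne0$. So $G_q$ is finite.
Thus all orbits in $M_F$ have the same dimension. They are then closed in
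$M_F$, because the boundary of an orbit consists of orbits of smaller
dimension. This makes $p$ stable, contrary to assumption.

Hence $\cl(G\cdot v)$ meets $Z_\Omega$. Either $G\cdot v$ is not closed, or
$v\in Z_\Omega$, in which case $G_v$ is not finite as $v_1\ne0$. Lemma
\ref{lem:curve}(2) gives $g$.
\end{proof}

\section{The numerical criterion --- proof}\label{sec:proof}

The following inequality is our substitute for the Cartan--Iwahori
decomposition.

\begin{theorem}\label{thm:arc}
Let $k$ be algebraically closed, let $V_0$ and $V_1$ be representations of $G$,
and let $g\in G(\ls k)$. There is a $1$-PS $\lambda$ of $G$, nontrivial if
$g\notin G(\ps k)$, such that
\[
\ord(\lambda(t)v)\ge\ord(gv)\qquad\text{for all $v\in V_i(k)$, $i=0,1$.}
\]
\end{theorem}

\begin{proof}
Choose a faithful representation $V_2$, so that $G$ is a closed subgroup of
$H=\GL(V_0)\times\GL(V_1)\times\GL(V_2)$.

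\smallskip
\emph{Step 1: a $1$-PS of $H$.}
Smith normal form over $\ps k$, applied in each factor, gives
\[
g=a\,\tau(t)\,b
\]
with $a,b\in H(\ps k)$ and $\tau$ a $1$-PS of $H$. Replacing $(a,\tau,b)$ by
$(ab_0,\,b_0^{-1}\tau b_0,\,b_0^{-1}b)$, where $b_0=b(0)$, we may assume
$b(0)=1$.

Let $x$ be a vector in any representation of $H$. If its component of
$\tau$-weight $d$ is nonzero, then the same component of $bx$ has order $0$,
because $bx\equiv x$ modulo $t$. So that component of $\tau(t)bx$ has order
$d$. As $a$ preserves orders, we conclude that
\begin{equation}\label{eq:estimate}
\ord(\tau(t)x)\ge\ord(\tau(t)bx)=\ord(gx).
\end{equation}

\smallskip
\emph{Step 2: conjugating it into $G$.}
Take $w$ as in Lemma \ref{lem:vector}. Since $gw=w$, the estimate
\eqref{eq:estimate} shows that no negative weight occurs in $w$. So
$w_0=\lim_{t\to0}\tau(t)w$ exists. It is fixed by $\tau$, and it lies in
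$H\cdot w$ because this orbit is closed.

In each $V_i$ choose a basis of $\tau$-eigenvectors, ordered by decreasing
weight, and group equal weights into blocks. Let $P\subset H(k)$ be the group
of block upper triangular matrices, and $U\subset H(k)$ the group of block
lower triangular matrices with identity blocks on the diagonal. For $u\in U$,
the conjugate $\tau(t)u\tau(t)^{-1}$ tends to $1$ as $t\to\infty$. For
$h\in P$, the conjugate $\tau(t)h\tau(t)^{-1}$ lies in $H(\ps k)$, so that in
every representation of $H$
\begin{equation}\label{eq:parabolic}
\ord(\tau(t)hx)=\ord(\tau(t)x).
\end{equation}

By Gaussian elimination, $PU$ is the open subset of $H(k)$ where the lower
right block minors are nonzero. The orbit map $H\to H\cdot w_0$ is flat, by
generic flatness and homogeneity, and hence open. So $PUw_0$ is a neighbourhood
of $w_0$ in $H\cdot w$. It therefore contains $\tau(s)w$ for some $s\in k^*$,
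and as $\tau(s)\in P$ it contains $w$. Write
\[
h^{-1}w=uw_0,\qquad h\in P,\quad u\in U.
\]
By \eqref{eq:parabolic}, no negative weight occurs on the left. The right side
is $w_0$ plus terms of negative weight, since
$\tau(t)uw_0=\tau(t)u\tau(t)^{-1}w_0$ tends to $w_0$ as $t\to\infty$. Hence
$h^{-1}w=w_0$.

It follows that $\lambda=h\tau h^{-1}$ fixes $w$. So
$\lambda(k^*)\subset G(k)$, and $\lambda$ factors through $G$ because $\Gm$ is
reduced. For $v\in V_i(k)$, equations \eqref{eq:parabolic} and
\eqref{eq:estimate} give
\[
\ord(\lambda(t)v)=\ord(\tau(t)h^{-1}v)=\ord(\tau(t)v)\ge\ord(gv).
\]
Finally, if $\lambda$ is trivial, then $g=ab$ lies in
$H(\ps k)\cap G(\ls k)=G(\ps k)$.
\end{proof}

\begin{proof}[Proof of ``$\Leftarrow$'' in Theorem \ref{thm:main}]
By Proposition \ref{prop:linear} we may assume that $X=M$. Suppose that $p$ is
not stable. Take $g$ from Proposition \ref{prop:geometric}(1) and apply Theorem
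\ref{thm:arc} over $\Omega$. The resulting $1$-PS $\lambda$ of $G_\Omega$ is
nontrivial, and $\mu(\lambda,p)\le0$ by \eqref{eq:mu}. If $p$ is not
semi-stable, take $g$ from Proposition \ref{prop:geometric}(2) instead; then
$\mu(\lambda,p)<0$. These properties of $\lambda$ persist over $K$.
\end{proof}

\begin{proof}[Proof of ``$\Rightarrow$'' in Theorem \ref{thm:main}]
Let $\sigma\in H^0(X,\LL^n)^G$ be as in Definition \ref{def:stable}, and let
$\lambda$ be a $1$-PS of $G_K$. We may assume that $K$ is algebraically closed
and that $\mu=\mu^{\LL}(\lambda,p)$ is finite, so that $\lambda(t)\cdot p$
extends to $\gamma\colon\Aff^1_K\to X_K$. Put $p_0=\gamma(0)$.

Since $\LL$ is globally generated, some $\lambda$-eigenvector
$s\in H^0(X_K,\LL_K)$ is nonzero at $p_0$. Its non-vanishing locus is open and
$\lambda$-invariant, so it contains the image of $\gamma$. As a function on
$L_K$, the section $s$ satisfies $s(\lambda(t)x)=t^{-\mu}s(x)$, as one sees on
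the fibre over $p_0$. Since $\sigma$ is invariant,
\[
\gamma^*(\sigma/s^n)=c\,t^{n\mu},\qquad c=(\sigma/s^n)(p)\ne0.
\]
This function is regular on $\Aff^1_K$, so $\mu\ge0$. If $\mu=0$, then
$p_0\in X_\sigma$. In the stable case $G_{p_0}$ is then finite, and $\lambda$,
which fixes $p_0$, is trivial.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A base that is not noetherian}

Let $G=\Gm^2$ act by scaling the variables in
\[
A=k[\,x^iy^j : i,j\in\mathbb{Z},\ i+j\sqrt2\ge0\,].
\]
Let $X=S=\Spec A$ and let $p$ be the point $x=y=1$. The limit of $p$ under
$\lambda(t)=(t^a,t^b)$ exists only if $ai+bj\ge0$ for all the exponents above.
This forces $(a,b)$ to be a real multiple of $(1,\sqrt2)$, and hence zero. So
$\mu(\lambda,p)=\infty$ for every nontrivial $\lambda$, over every field.

Now let $L=S\times\Aff^1$, with a fibre coordinate $e$ of the same weight as
$x$. An invariant section of $\LL^n$ is a scalar multiple of $x^{-n}e^n$, and
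it is zero for $n>0$ because $x^{-n}\notin A$. So $p$ is not semi-stable, and
the noetherian hypothesis cannot be dropped from Theorem \ref{thm:main}.

\subsection{A group that is not reductive}

In Theorem \ref{thm:arc}, linear reductivity is used only to find the closed
orbit $H\cdot w$. Consider instead the group $G\cong\mathbb{G}_a$ of unipotent
upper triangular matrices in $H=\GL_2$, which is the stabilizer of
$w=(e_1,e_1\wedge e_2)$. Step 1 still applies. For instance,
\[
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&t\end{pmatrix}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
The limit $w_0=(0,e_1\wedge e_2)$ exists, as \eqref{eq:estimate} predicts, but
it lies outside $H\cdot w$. Step 2 fails at this point, as it must, since
$\mathbb{G}_a$ has no nontrivial $1$-PS.

\begin{thebibliography}{99}

\bibitem{AHR}
J.~Alper, J.~Hall and D.~Rydh,
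\emph{A Luna \'etale slice theorem for algebraic stacks},
Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem{AHH}
J.~Alper, D.~Halpern-Leistner and J.~Heinloth,
\emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups},
arXiv:1903.00128.

\bibitem{BMRT}
M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange,
\emph{Closed orbits and uniform $S$-instability in geometric invariant theory},
Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673; arXiv:0904.4853.

\bibitem{GLSS}
T.~L.~G\'omez, A.~Langer, A.~H.~W.~Schmitt and I.~Sols,
\emph{Moduli spaces for principal bundles in arbitrary characteristic},
Adv. Math. \textbf{219} (2008), 1177--1245; arXiv:math/0506511.

\bibitem{GHH}
M.~G.~Gulbrandsen, L.~H.~Halle and K.~Hulek,
\emph{A relative Hilbert--Mumford criterion},
Manuscripta Math. \textbf{148} (2015), 283--301; arXiv:1404.7267.

\bibitem{HHJ}
E.~Hamilton, V.~Hoskins and J.~Jackson,
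\emph{Relative geometric invariant theory: reductive and non-reductive},
arXiv:2609.05942.

\bibitem{Kem}
G.~R.~Kempf,
\emph{Instability in invariant theory},
Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{Muk}
S.~Mukai,
\emph{An introduction to invariants and moduli},
Cambridge University Press, 2003.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan,
\emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\end{thebibliography}

\end{document}
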